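\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\def\proof{{\medskip\noindent {\bf Proof. }}}
\def\qed{{\hfill $\square$ \bigskip}}
\def\R{{\mathbb R}}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\sL{{\cal L}}
\def\sF{{\cal F}}
\def\eps{\varepsilon}
\def\norm#1{\Vert #1\Vert}

\begin{document}

\title{Uniqueness for elliptic martingale problems\\ by Gaussian smoothing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We give a short, self-contained proof of uniqueness for the
martingale problem of a uniformly elliptic operator with H\"older
coefficients. The only test functions are Gaussian densities, and the only
estimate is a bound on their second derivatives.
\end{abstract}

\section{Introduction}

A martingale problem specifies a process by means of its generator. We
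consider the operator
\begin{equation}\label{defL}
\sL f(x)=\sum_{i,j=1}^d a_{ij}(x)D_{ij}f(x),\qquad x\in\R^d,
\end{equation}
acting on $C_b^2$, the $C^2$ functions that are bounded together with their
derivatives of order one and two. Let $X$ be the coordinate process on
$C([0,\infty),\R^d)$ and let $\sF_t=\sigma(X_s:s\le t)$. A probability $\P$
on $\sigma(X_s:s\ge0)$ solves the martingale problem for $\sL$ started at
$w$ if $X_0=w$ a.s.\ and $f(X_t)-\int_0^t\sL f(X_s)\,ds$ is a martingale for
each $f\in C_b^2$.

For bounded, continuous, positive definite $a$, uniqueness is the theorem of
Stroock and Varadhan \cite{SV}, whose proof uses singular integrals in $L^p$
and a localization argument. For H\"older coefficients one may instead solve
the backward equation by Schauder estimates or by the parametrix series; see
\cite{F}. The simplest proof we know of in the H\"older case is that of Bass
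and Perkins \cite{BP}. They build an approximate resolvent by mixing
resolvents of constant coefficient operators, and show that their variable
coefficient Gaussian kernel is an approximate identity. This gives a
contraction inequality, which they extend by a monotone class argument. They
finish by inverting a Laplace transform and passing to regular conditional
probabilities. Menozzi \cite{M} gave a parabolic version, which also covers
certain degenerate operators. It keeps the mixture, the approximate identity
lemma and the conditioning.

Here we give a proof that needs no approximate solution of the backward
equation. We take the difference $\nu_t$ of the laws of $X_t$ under two
solutions and integrate against it a single Gaussian density centered at $y$,
with covariance proportional to
$$\eps I+(t-s)\,a(y),\qquad 0\le s\le t.$$
This matrix has the right derivative in $s$ to cancel $\sL$ at the point $y$,
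while its value at $s=t$ \emph{does not depend on $y$}. We therefore obtain an
exact formula for the ordinary heat mollification of $\nu_t$. Integrating the
formula in $y$ bounds the total variation of $\nu$ by half of itself.

In \cite{BP} and \cite{M} the regularization is done with the frozen operator,
which amounts to using $\eps a(y)$ in place of $\eps I$. The resulting kernel
is not a convolution kernel and need not have mass one, and this is why a
separate limit theorem is required there (\cite[Proposition 2.2]{BP}). With
$\eps I$ that step disappears. Since we work with the measures $\nu_t$
themselves, there is also no mixture to differentiate, no monotone class
extension and no transform to invert.

Several ingredients are borrowed. Freezing the coefficients at the pole $y$ is
Levi's parametrix idea \cite{L}. Formula (\ref{key}) below is a regularized
form of the first step of the parametrix expansion, as in \cite{MS} and the
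introduction to \cite{M}, and Sj\"ogren \cite{Sj} used frozen kernels to study
solutions of adjoint elliptic equations. The observation that one such step
and an absorption argument suffice for uniqueness is due to Bass and Perkins,
and our Proposition \ref{est} is a variant of their Proposition 2.3. Weighting
by a function of the past, which replaces conditioning, comes from
\cite[Theorem 4.4.2]{EK}. What we add is the choice of test function and the
direct total variation argument that it permits. No result from these
references is used in the proof.

We prove the main theorem of \cite{BP}.

\begin{theorem}\label{main}
Let the matrices $a(x)$ in (\ref{defL}) be bounded and uniformly positive
definite. Assume that for some $c_1,\alpha>0$,
\begin{equation}\label{holder}
|a_{ij}(x)-a_{ij}(y)|\le c_1(1\wedge|x-y|^\alpha),
\qquad x,y\in\R^d,\quad 1\le i,j\le d.
\end{equation}
Then for every $w\in\R^d$ the martingale problem for $\sL$ started at $w$ has
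at most one solution.
\end{theorem}

Section 2 contains the Gaussian estimate and Section 3 the proof of the
theorem. Constants $c,c_2$ depend only on $d$, $c_1$, $\alpha$ and the
ellipticity bounds, and $c$ may vary from line to line.

\section{An estimate}

Neither $\sL$ nor the hypotheses are affected if we replace $a$ by its
symmetric part and $\alpha$ by $\alpha\wedge1$. So we take $a$ symmetric and
$\alpha\le1$. Fix $\Lambda\ge1$ such that the eigenvalues of every $a(x)$ lie
in $[\Lambda^{-1},\Lambda]$. We write $A:B=\sum_{i,j}A_{ij}B_{ij}$.

For a symmetric positive definite matrix $B$ let
$$g_B(z)=(\det 4\pi B)^{-1/2}\,e^{-z^TB^{-1}z/4}.$$
This is the probability density with Fourier transform $e^{-\xi^TB\xi}$.
Hence $\partial_\tau g_{B+\tau C}=C:D^2g_{B+\tau C}$ for $\tau\ge0$ when $C$
is symmetric and positive definite. For $\eps>0$ and $\tau\ge0$ define
$$q_\eps(\tau,x,y)=g_{\eps I+\tau a(y)}(x-y),\qquad
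H_\eps=(\sL-\partial_\tau)q_\eps,$$
where $\sL$ acts on $x$. Then
\begin{equation}\label{H}
H_\eps(\tau,x,y)=(a(x)-a(y)):(D^2g_{\eps I+\tau a(y)})(x-y).
\end{equation}

\begin{proposition}\label{est}
There is a constant $c_2$ such that for all $\eps,\tau>0$ and $x\in\R^d$,
$$\int|H_\eps(\tau,x,y)|\,dy\le c_2\,\tau^{\alpha/2-1}.$$
\end{proposition}

\proof Put $\rho=\eps+\tau$. For every $y$, the eigenvalues of
$B=\eps I+\tau a(y)$ lie in $[\rho/\Lambda,\Lambda\rho]$. Therefore
\begin{align*}
|D^2g_B(z)|
&=\Big|\frac14(B^{-1}z)(B^{-1}z)^T-\frac12B^{-1}\Big|\,g_B(z)\\
&\le c\rho^{-1-d/2}\Big(1+\frac{|z|^2}{\rho}\Big)e^{-|z|^2/(4\Lambda\rho)}.
\end{align*}
Insert this bound and (\ref{holder}) into (\ref{H}), and substitute
$y=x-\sqrt\rho\,v$. The integral is at most
$$c\rho^{\alpha/2-1}\int|v|^\alpha(1+|v|^2)e^{-|v|^2/(4\Lambda)}\,dv,$$
and $\rho^{\alpha/2-1}\le\tau^{\alpha/2-1}$. \qed

\section{Proof of Theorem \ref{main}}

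Let $\P_1$ and $\P_2$ be solutions started at $w$. Given $r\ge0$ and a
bounded $\sF_r$-measurable random variable $Z$, define signed measures
$\nu_t$, $t\ge0$, on $\R^d$ by
$$\int f\,d\nu_t=\E_1[Zf(X_{r+t})]-\E_2[Zf(X_{r+t})].$$
Their total variation norms satisfy $\norm{\nu_t}\le2\sup|Z|$. We claim that
\begin{equation}\label{claim}
\nu_0=0\quad\Longrightarrow\quad\nu_t=0\ \mbox{ for all }t>0.
\end{equation}

Suppose $\nu_0=0$. Fix $\eps>0$ and $y\in\R^d$, and set
$h(\tau,s)=\int q_\eps(\tau,x,y)\,\nu_s(dx)$ for $\tau,s\ge0$. Since
$q_\eps(\tau,\cdot,y)\in C_b^2$, the martingale property gives
$\partial_sh=\int\sL q_\eps\,d\nu_s$. Also
$\partial_\tau h=\int\partial_\tau q_\eps\,d\nu_s$. Both derivatives are
continuous in $(\tau,s)$, because $X$ has continuous paths and the integrands
are bounded and continuous in $(\tau,x)$. We apply the chain rule to
$s\mapsto h(t-s,s)$ on $[0,t]$. As $h(t,0)=0$ and
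$h(0,t)=(g_{\eps I}*\nu_t)(y)$, the result is
\begin{equation}\label{key}
(g_{\eps I}*\nu_t)(y)=\int_0^t\!\int H_\eps(t-s,x,y)\,\nu_s(dx)\,ds.
\end{equation}

Choose $\lambda>0$ so large that
$c_2\int_0^\infty e^{-\lambda\tau}\tau^{\alpha/2-1}\,d\tau\le\frac12$, and let
$$\Theta=\sup_{t\ge0}e^{-\lambda t}\norm{\nu_t}<\infty.$$
Take absolute values in (\ref{key}) and integrate in $y$. By Fubini's theorem
and Proposition \ref{est},
$$\int|g_{\eps I}*\nu_t|\,dy
\le c_2\int_0^t(t-s)^{\alpha/2-1}e^{\lambda s}\,\Theta\,ds
\le\frac12e^{\lambda t}\Theta.$$
As $\eps\to0$ the mollifications $g_{\eps I}*\nu_t$ converge weakly to
$\nu_t$, so $\norm{\nu_t}\le\frac12e^{\lambda t}\Theta$ as well. Thus
$\Theta\le\Theta/2$, which proves (\ref{claim}).

Now let $0=t_0<t_1<\cdots$ and $Y_n=(X_{t_0},\ldots,X_{t_n})$. We show by
induction that $Y_n$ has the same law under $\P_1$ and $\P_2$. For $n=0$ both
laws are $\delta_w$. If the assertion holds for $n$, take $r=t_n$ and
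$Z=\varphi(Y_n)$ with $\varphi$ bounded and Borel. Then $\nu_0=0$, and
(\ref{claim}) gives
$$\E_1[\varphi(Y_n)f(X_{t_{n+1}})]=\E_2[\varphi(Y_n)f(X_{t_{n+1}})]$$
for every bounded Borel $f$. This is the assertion for $n+1$. Hence $\P_1$ and
$\P_2$ have the same finite dimensional distributions, and $\P_1=\P_2$. \qed

As with \cite{BP}, the argument works under a Dini condition. Suppose
$|a(x)-a(y)|\le\omega(|x-y|)$, where $\omega$ is bounded, nondecreasing and
concave, and $\int_0^1\omega(u)\,du/u<\infty$. Then
$\omega(\sqrt\rho\,|v|)\le(1+|v|)\,\omega(\sqrt\rho)$, and
$\omega(\sqrt\rho)/\rho$ is nonincreasing in $\rho$. So Proposition \ref{est}
holds with $\omega(\sqrt\tau)/\tau$ in place of $\tau^{\alpha/2-1}$. The
Laplace transform of this function tends to $0$ as $\lambda\to\infty$, which
is all that Section 3 requires.

\end{document}
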